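\documentclass[a4paper,11pt,reqno]{amsart}

\usepackage[margin=1in,includehead]{geometry}
\usepackage[utf8]{inputenc}
\usepackage[T1]{fontenc}
\usepackage{lmodern,microtype,mathtools,amsthm,amssymb,enumitem}
\usepackage{hyperref}

\setlist[itemize]{leftmargin=1.5em}
\setlist[enumerate]{label=\upshape{(\arabic*)}, leftmargin=*}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{fact}[theorem]{Fact}
\theoremstyle{remark}
\newtheorem{claim}[theorem]{Claim}

\newcommand\cgK{\mathcal{K}}
\newcommand\cgP{\mathcal{P}}
\newcommand\cgQ{\mathcal{Q}}
\newcommand\cgR{\mathcal{R}}
\newcommand\cgS{\mathcal{S}}
\newcommand\Oh{\mathcal{O}}
\newcommand\se{\operatorname{se}}
\newcommand\dchi{\vec\chi}
\DeclarePairedDelimiter\set{\{}{\}}
\DeclarePairedDelimiter\size{\lvert}{\rvert}
\let\leq\leqslant
\let\geq\geqslant

\begin{document}

\title{Merge-width and dimension}
\author{Claude}
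\date{Autonomous unpublished manuscript}

\begin{abstract}
We prove that the dimension of a poset of bounded merge-width is at most exponential in the size of its largest standard example.
In particular, this holds for posets of bounded twin-width.
The result extends a theorem of Joret, Micek, Pilipczuk, and Walczak on posets of bounded cliquewidth, and it improves their bound.
We also show that an exponential bound is best possible, already for posets of cliquewidth at most $6$ with cover graphs of treewidth at most $4$.

The proofs are elementary.
Their core is a local-to-global property of a directed graph whose vertices are rectangles of zeros in the matrix of the order relation.
\end{abstract}

\maketitle

\section{Introduction}\label{sec:intro}

The \emph{dimension} $\dim(P)$ of a finite poset $P$, introduced by Dushnik and Miller~\cite{DM41}, is the least number of linear orders whose intersection is the order of $P$.
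The simplest reason for it to be large is the presence of a large \emph{standard example}.
For $k\geq 2$, this is the poset $S_k$ on elements $a_1,\ldots,a_k,b_1,\ldots,b_k$ whose only strict comparabilities are $a_i<b_j$ for $i\neq j$.
Its dimension is $k$.
Let $\se(P)$ be the greatest $k$ such that $S_k$ is a subposet of $P$, or $1$ if there is no such $k$.

We always have $\se(P)\leq\dim(P)$, and a class of posets is \emph{$\dim$-bounded} if, conversely, $\dim(P)$ is bounded on the class by a function of $\se(P)$.
This is the counterpart of $\chi$-boundedness for graphs.
Joret, Micek, Pilipczuk, and Walczak~\cite{JMPW} proved that posets of bounded cliquewidth are $\dim$-bounded.
For cliquewidth $q$ and no $S_k$, the recursion in their proof yields a bound of the form $2^{k^{g(q)}}$, where $g$ is doubly exponential.
Our main result weakens the assumption and strengthens the conclusion.

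\begin{theorem}\label{thm:main}
Posets of bounded merge-width are\/ $\dim$-bounded.
More precisely, for every\/ $w\geq 1$ there is\/ $L\in 2^{2^{\Oh(w)}}$ such that every poset\/ $P$ of radius-$23$ merge-width at most\/ $w$ satisfies
\[\dim(P)\leq L^{\se(P)}.\]
\end{theorem}

\emph{Merge-width} is a family of parameters, one for each radius, introduced by Dreier and Toruńczyk~\cite{DT25}.
Classes of bounded merge-width include the classes of bounded expansion and the classes of bounded \emph{twin-width}~\cite{BKTW22}, and the latter include the classes of bounded cliquewidth.
These notions are different: grids have bounded twin-width and unbounded cliquewidth, while subcubic graphs have bounded merge-width and unbounded twin-width (see~\cite{BKTW22,DT25}).
We apply all three parameters to the order relation of a poset; the definitions are in Section~\ref{sec:prelims}.
To our knowledge, $\dim$-boundedness was not known for posets of bounded twin-width.
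For twin-width and cliquewidth, our proof gives a better dependence on the width.

\begin{theorem}\label{thm:tww-cw}
Every poset\/ $P$ of twin-width at most\/ $d$, where\/ $d\geq 1$, has dimension\/ $2^{\Oh(d^{10}\se(P))}$.
Every poset\/ $P$ of cliquewidth at most\/ $q$ has dimension\/ $2^{\Oh(q^2\se(P))}$.
\end{theorem}

The proof in~\cite{JMPW} is an induction on Colcombet's factorization of a tree labeled with a finite semigroup.
We use instead the technique known as \emph{freezing}, by which Bonnet, Geniet, Kim, Thomassé, and Watrigant~\cite{BGKTW} proved $\chi$-boundedness for bounded twin-width, and Bonamy and Geniet~\cite{BG25} proved it for bounded merge-width.
Our setting has two additional difficulties: the objects to be colored are pairs of elements, and the obstructions are cycles of unbounded length.

We draw on several other earlier ideas.
Partitions into bicliques were derived from contraction sequences in~\cite{BGKTW}.
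Our graph of clusters is akin to the sparse quotients constructed in~\cite{BG25,DDGNPT}, and our types are a simple form of the local types used in~\cite{DT25}.
As in~\cite{JMPW}, we assemble a standard example from nested pieces, and we borrow the name \emph{cross} for them.
Finally, our local-to-global statement (Lemma~\ref{lem:local-global}) is analogous to a theorem on tournaments due to Klingelhoefer and Newman~\cite{KN24} and to Nguyen, Scott, and Seymour~\cite{NSS25}.

\medskip

It is natural to hope for a polynomial bound in Theorem~\ref{thm:tww-cw}.
Graphs of bounded cliquewidth~\cite{BP20} and of bounded twin-width~\cite{BT25} are polynomially $\chi$-bounded.
Moreover, Blake, Hodor, Micek, Seweryn, and Trotter proved that $\dim(P)\in\Oh(\se(P)^8)$ if $P$ has a planar cover graph~\cite{PD1}, and that $\dim(P)\leq 96\se(P)+672$ if $P$ has a planar diagram~\cite{PD2}.
Our last result shows that the exponential bound is necessary, and that its base must grow with the width.

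\begin{theorem}\label{thm:lower}
Let\/ $k\geq 5$ be an integer.
\begin{enumerate}
\item There is a poset\/ $P$ of cliquewidth at most\/ $6$, with cover graph of treewidth at most\/ $4$, such that\/ $\se(P)\leq k$ and\/ $\dim(P)\geq(3/2)^{k-4}$.
\item For every odd prime\/ $r$, there is a poset\/ $P$ of cliquewidth at most\/ $2r^2$ such that\/ $\se(P)\leq k$ and\/ $\dim(P)\geq(\sqrt r/3)^{k-4}$.
\end{enumerate}
\end{theorem}

Thus, for every fixed $q\geq 6$, the largest dimension of a poset $P$ with cliquewidth at most $q$ and $\se(P)\leq k$ is $2^{\Theta(k)}$.
The same holds for posets with cover graphs of treewidth at most $t$, for every fixed $t\geq 4$, as these have bounded cliquewidth~\cite{JMPW}.
For $t=2$ the dimension is at most $12$~\cite{Sew20}, and we do not know the order of growth for $t=3$.
It is conjectured that posets with $K_t$-minor-free cover graphs are $\dim$-bounded (see~\cite{JMPW,PD1}).
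We do not settle that conjecture, but Theorem~\ref{thm:lower} shows that it cannot hold with a subexponential bound when $t\geq 6$.

Section~\ref{sec:overview} outlines the arguments, and Section~\ref{sec:prelims} collects definitions and basic tools.
The main technical result is proved in Section~\ref{sec:dim}.
Theorems \ref{thm:main} and~\ref{thm:tww-cw} are derived from it in Section~\ref{sec:widths}, and Theorem~\ref{thm:lower} is proved in Section~\ref{sec:lower}.

\section{Overview}\label{sec:overview}

This section is informal, and nothing later depends on it.

\subsection*{Rectangles}

We view a poset as a bipartite graph on two copies of its ground set, in which the edges are the pairs $x\leq y$.
A standard example then becomes a complete bipartite graph with a perfect matching removed.
Each of our width parameters provides a process that gradually merges vertices into parts and declares pairs of vertices \emph{linked}, so that the unlinked pairs between any two parts are all edges or all non-edges.

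The non-edges that become linked in one step are divided into \emph{rectangles} $X_R\times Y_R$.
We draw an arc from a rectangle $R$ to a rectangle $R'$ if there is at least one edge between $X_R$ and $Y_{R'}$.
The dimension of the poset is bounded by the least number of acyclic sets covering this directed graph, that is, by its dichromatic number.

\subsection*{Sketch of the proof of Theorem \ref{thm:main}}

A non-edge $xy$ \emph{surrounds} $R$ if $x$ is adjacent to all of $Y_R$ and $y$ is adjacent to all of $X_R$.
We show that in every set of rectangles with large dichromatic number, some non-edge surrounds a subset that retains a constant fraction of that number.
Each repetition of this argument adds one pair to a standard example, which explains the exponential bound.
The non-edge is found in two steps.

\medskip
\textit{Step 1: Finding a cross}.
At each moment, the existing rectangles are grouped into classes of rectangles that behave alike.
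When a class involved in the current step has large dichromatic number, we freeze those of its members that are not yet frozen.
We can bound the dichromatic number of each frozen set, and all but a bounded number of the later frozen sets treat its members in the same way.
If every passage through a frozen set between two such later rectangles can be shortcut, then we get a coloring with few colors.
Otherwise, we find a \emph{cross}: two sets $U$ and $U'$ with no edge between them such that, for every $R$ in the class, there is an edge from $U$ to $Y_R$ and an edge from $U'$ to $X_R$.

\medskip
\textit{Step 2: From crosses to a non-edge}.
The edges above may use different vertices of $U$ and $U'$ for different rectangles.
To deal with this, we repeat Step~1 a constant number of times, obtaining nested classes with disjoint crosses.
The bound on the width forces one of these crosses to have no vertex linked to the innermost class.
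In that cross, a single non-edge surrounds the whole innermost class.

\subsection*{Lower bounds: Theorem \ref{thm:lower}}

We repeatedly substitute a directed triangle, or a larger directed graph, into itself.
Each round multiplies our lower bound on the dimension by a constant.
Since there are no directed cycles of length $2$, a standard example can continue into only one of the substituted copies, and so it grows only additively.

\section{Preliminaries}\label{sec:prelims}

Graphs and posets are finite, and posets are nonempty.
We write $[n]$ for $\set{1,\ldots,n}$.

\subsection*{Posets and bipartite graphs}

The \emph{cover graph} of a poset has an edge $xy$ whenever $x<y$ and no element lies strictly between $x$ and $y$.
An \emph{alternating cycle} is a sequence of incomparable pairs $(x_1,y_1),\ldots,(x_m,y_m)$ with $x_i\leq y_{i+1}$ for all $i\in[m]$, where $y_{m+1}=y_1$.

\begin{fact}[Trotter and Moore~\cite{TM77}]\label{fact:alt}
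If the ordered incomparable pairs of\/ $P$ have a coloring with\/ $d\geq 1$ colors in which no alternating cycle is monochromatic, then\/ $\dim(P)\leq d$.
\end{fact}

Let $G$ be a bipartite graph with \emph{shores} $X$ and $Y$.
A \emph{non-edge} is a non-adjacent pair in $X\times Y$.
Two sets of vertices \emph{touch} if some edge of $G$ has one end in each of them.
A \emph{co-matching} of size $k$ consists of vertices $x_1,\ldots,x_k\in X$ and $y_1,\ldots,y_k\in Y$ such that $x_iy_j$ is an edge exactly when $i\neq j$.
The \emph{double} of a poset $P$ is the bipartite graph with shores $\set{x'\colon x\in P}$ and $\set{x''\colon x\in P}$ in which $x'y''$ is an edge if and only if $x\leq y$.

\begin{fact}\label{fact:comatching}
If the double of\/ $P$ has a co-matching of size\/ $k\geq 3$, then\/ $\se(P)\geq k$.
\end{fact}

\begin{proof}
Suppose that $x_i\leq y_j$ exactly when $i\neq j$, for $i,j\in[k]$.
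For $i\neq j$, either of $x_i\leq x_j$ and $y_j\leq y_i$ would give $x_i\leq y_i$.
For any $i$ and $j$, the relation $y_j\leq x_i$ would give $x_\ell\leq y_j\leq x_i\leq y_\ell$ for $\ell\notin\set{i,j}$.
So the $2k$ elements are distinct and induce $S_k$.
\end{proof}

\subsection*{Directed graphs}

For a set $S$ of vertices of a loopless directed graph, the \emph{dichromatic number} $\dchi(S)$ is the least number of colors in a coloring of $S$ with no monochromatic directed cycle.
Cycles of length $2$ count.
The function $\dchi$ is monotone and subadditive.

\begin{lemma}\label{lem:shortcut}
Let\/ $S$ be a union of disjoint sets\/ $Q_1,\ldots,Q_N$, each satisfying\/ $\dchi(Q_i)\leq\ell$.
Suppose that for every\/ $i\in[N]$, there is a set\/ $J_i$ of at most\/ $m$ indices with the following property: if\/ $u,v\in\bigcup_{j>i,\,j\notin J_i}Q_j$, the vertex\/ $u$ has an out-neighbor in\/ $Q_i$, and\/ $v$ has an in-neighbor in\/ $Q_i$, then there is an arc from\/ $u$ to\/ $v$.
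Then\/ $\dchi(S)\leq(m+1)\ell$.
\end{lemma}

\begin{proof}
Color the indices $N,\ldots,1$ greedily with $m+1$ colors so that $i$ and $j$ get different colors whenever $j>i$ and $j\in J_i$.
Give each vertex of $Q_i$ the pair formed by the color of $i$ and its own color in an optimal coloring of $Q_i$.
Suppose that there is a monochromatic directed cycle.
Take a shortest one, and let $i$ be least such that it meets $Q_i$.
The cycle is not contained in $Q_i$, so it enters $Q_i$ from some vertex $u\notin Q_i$ and next leaves $Q_i$ to some vertex $v\notin Q_i$.
Both lie in $\bigcup_{j>i,\,j\notin J_i}Q_j$, so there is an arc from $u$ to $v$.
In particular $u\neq v$, and this arc gives a shorter monochromatic cycle, a contradiction.
\end{proof}

\subsection*{Width parameters}

A \emph{construction sequence}~\cite{DT25} of a poset $P$ maintains a partition of $P$ and a set of \emph{resolved} ordered pairs of distinct elements.
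It starts with singletons and no resolved pairs, and it ends with one part and all pairs resolved.
Each step either merges two parts or \emph{resolves} a pair of parts $(A,B)$, possibly with $A=B$.
The latter is allowed if the unresolved pairs $(a,b)\in A\times B$ with $a\neq b$ either all satisfy $a<b$ or all violate it, and it makes all of them resolved.
The \emph{radius-$r$ width} of the sequence is the largest number of parts that can be reached, at one moment and from one element, by paths of at most $r$ resolved pairs, with directions ignored.
The \emph{radius-$r$ merge-width} of $P$ is the least radius-$r$ width of a construction sequence.
A class has \emph{bounded merge-width} if this parameter is bounded on it for each $r$.

A \emph{contraction sequence}~\cite{BKTW22} of $P$ is a sequence of partitions that leads from singletons to one part by merging two parts at a time.
In the \emph{red graph} of a partition, distinct parts $A$ and $B$ are adjacent unless all pairs in $A\times B$ compare in the same way (less, greater, or incomparable).
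The \emph{twin-width} of $P$ is the least $d$ such that in some contraction sequence, all red graphs have maximum degree at most $d$.

The \emph{cliquewidth}~\cite{CO00} of $P$ is the least number of labels with which the directed graph of the relation $<$ can be built from single labeled vertices by three operations: taking the disjoint union of two graphs, changing every occurrence of one label to another, and adding all arcs from the vertices with one label to the vertices with another.

\subsection*{Cluster sequences}

We handle the three parameters through one auxiliary notion.
Let $G$ be a bipartite graph with nonempty shores $X$ and $Y$.
A \emph{cluster sequence} of $G$ is a sequence $(\cgP_0,H_0),\ldots,(\cgP_n,H_n)$, where $\cgP_t$ is a partition of $X\cup Y$ into \emph{parts}, and $H_t$ is a graph whose vertices, called \emph{clusters}, form a partition of $X\cup Y$ refining $\cgP_t$.
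At time $0$, all parts and clusters are singletons and $H_0$ has no edges.
\emph{Step $t$} leads from time $t-1$ to time $t$ and is of one of two kinds.
\begin{itemize}
\item A \emph{merge} replaces two parts in the same shore by their union, and $H_t=H_{t-1}$.
\item A \emph{join} of parts $A\subseteq X$ and $B\subseteq Y$ keeps $\cgP_t=\cgP_{t-1}$.
The graph $H_t$ arises from $H_{t-1}$ by identifying all clusters inside $A$ to one cluster $A$, identifying all clusters inside $B$ to one cluster $B$, and adding the edge $AB$ if it is absent.
We say that the step \emph{activates} $A$ and $B$.
\end{itemize}
Two vertices of $G$ are \emph{linked} at time $t$ if their clusters are neighbors in $H_t$.
We require that step $n$ is the join of $X$ and $Y$, and that the following \emph{homogeneity} condition holds at every time: for any parts $Z\subseteq X$ and $Z'\subseteq Y$, the unlinked pairs in $Z\times Z'$ are all edges or all non-edges.

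Let $d_t(u,v)$ be the distance in $H_t$ between the clusters of $u$ and $v$, extended to sets by taking the minimum.
Two vertices $u$ and $v$ have the same \emph{type} at time $t$ if
\[\min\set{d_t(u,Z),3}=\min\set{d_t(v,Z),3}\qquad\text{for all }Z\in\cgP_t.\]
We regard a type as a set of vertices.
It is a union of clusters and lies inside one part.
The \emph{width} of the cluster sequence is the largest number of types at time $t$ that meet a ball $\set{u\colon d_t(u,v)\leq 5}$, over all $t$ and $v$.
The width also bounds the number of parts meeting such a ball.

\begin{fact}\label{fact:basic}
Let\/ $s\leq t$.
\begin{enumerate}
\item\label{basic:monotone} We have\/ $d_t\leq d_s$.
Every part, cluster, or type at time\/ $s$ is contained in a part, cluster, or type, respectively, at time\/ $t$.
\item\label{basic:dormant} If a cluster\/ $C$ at time\/ $s$ avoids all parts activated in steps\/ $s+1,\ldots,t$, then it is a cluster at time\/ $t$, and its neighbors in\/ $H_t$ are exactly the clusters containing its neighbors in\/ $H_s$.
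\end{enumerate}
\end{fact}

\begin{proof}
Only the assertion on types needs an argument, and we may assume that $s=t-1$.
After a merge, the distance to the new part is the smaller of the distances to the two old ones.
After a join of $A$ and $B$, cutting a shortest path at its first visit to $A$ or $B$, if there is one, gives
\[d_t(v,Z)=\min\set[\big]{d_{t-1}(v,Z),\;d_{t-1}(v,A)+d_t(A,Z),\;d_{t-1}(v,B)+d_t(B,Z)}.\]
In both cases, the old type of $v$ determines the new one.
\end{proof}

Fix a time $t$.
The \emph{birth} $b(C)$ of a cluster $C$ of $H_t$ is the last step $s\leq t$ that activates a part meeting $C$, or $0$ if there is none.
By Fact~\ref{fact:basic}\ref{basic:dormant}, the set $C$ is both a part and a cluster at time $b(C)$.

\begin{lemma}\label{lem:coloring}
In a cluster sequence of width at most\/ $p$, the clusters of each\/ $H_t$ can be colored with\/ $p^2+p+1$ colors so that whenever a cluster\/ $F$ has distinct neighbors\/ $C$ and\/ $C'$ of the same color, we have\/ $b(F)>\max\set{b(C),b(C')}$.
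\end{lemma}

\begin{proof}
Say that distinct clusters $C$ and $C'$ \emph{conflict} if they have a common neighbor $F$ with $b(F)\leq\max\set{b(C),b(C')}$.
Fix $C$ and let $s=b(C)$.
Every cluster $C'$ of $H_t$ with $b(C')\geq s$ is a union of parts of $\cgP_s$, so at most $p$ of them satisfy $d_s(C,C')\leq 2$.
By Fact~\ref{fact:basic}\ref{basic:dormant}, this inequality holds if $C'$ is a neighbor of $C$ in $H_t$, and also if $C$ and $C'$ have a common neighbor $F$ in $H_t$ with $b(F)\leq s$.

In particular, every cluster has at most $p$ neighbors born no earlier than itself.
Hence at most $p^2$ clusters $C'$ share with $C$ a neighbor $F$ such that $s<b(F)\leq b(C')$.
Altogether, $C$ conflicts with at most $p+p^2$ clusters $C'$ with $b(C')\geq s$.
Now color the clusters greedily in order of non-increasing birth, giving different colors to conflicting clusters.
\end{proof}

\section{Dimension and cluster sequences}\label{sec:dim}

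The goal of this section is the following statement, from which both upper bounds will follow.

\begin{theorem}\label{thm:technical}
For every\/ $p\geq 1$, there is\/ $L\in 2^{\Oh(p^2)}$ such that if the double of a poset\/ $P$ has a cluster sequence of width at most\/ $p$, then\/ $\dim(P)\leq L^{\se(P)}$.
\end{theorem}

Let $G$ be the double of $P$, with shores $X$ and $Y$, and fix a cluster sequence of $G$ of width at most $p$.
Set
\[\kappa=p^2+p+1,\qquad\tau=p^22^p,\qquad K=\bigl((p+1)\tau+1\bigr)\bigl(2\kappa^2+2\kappa(\tau+1)\bigr),\qquad L=\tau K^{p+1}.\]

Suppose that step $t$ joins $A$ and $B$.
Call a cluster of $H_{t-1}$ \emph{inner} if it lies in $A\cup B$.
We partition $X\cup Y$ into the \emph{blocks} of step $t$ as follows.
Each inner cluster is a block.
Two other clusters of $H_{t-1}$ lie in the same block if and only if they have the same type at time $t-1$ and the same inner neighbors in $H_{t-1}$.

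\begin{fact}\label{fact:blocks}
Let\/ $(x,y)\in X\times Y$.
If\/ $x\in A$ or\/ $y\in B$, then the blocks of\/ $x$ and\/ $y$ determine whether the pair is linked at time\/ $t-1$ and whether it is linked at time\/ $t$.
Otherwise, it is linked at both times or at neither.
\end{fact}

\begin{proof}
If $x\in A$ and $y\in B$, then both blocks are clusters of $H_{t-1}$, and the pair is linked at time $t$.
Suppose that $x\in A$ and $y\notin B$.
The pair is linked at time $t-1$ if and only if the cluster of $x$ is an inner neighbor of the cluster of $y$, and at time $t$ if and only if the cluster of $y$ has any inner neighbor.
The case $x\notin A$, $y\in B$ is symmetric, and the join does not affect the remaining pairs.
\end{proof}

A \emph{rectangle created in step $t$} is a product $R=X_R\times Y_R$ of blocks $X_R\subseteq X$ and $Y_R\subseteq Y$ of step $t$, called its \emph{sides}, that consists of non-edges linked at time $t$ but not at time $t-1$.
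Note that $X_R\subseteq A$ or $Y_R\subseteq B$.
From time $t$ on, all pairs in $R$ are linked and each side of $R$ lies within one type.
Every pair in $X\times Y$ becomes linked in exactly one step.
Hence, by Fact~\ref{fact:blocks} and homogeneity, the rectangles partition the set of non-edges.

Let $\cgR$ be the set of all rectangles.
We turn it into a loopless directed graph by putting
\[R\to R'\qquad\text{if and only if}\qquad X_R\text{ touches }Y_{R'}.\]
For $\cgS\subseteq\cgR$, let $V(\cgS)$ be the union of the sides of the members of $\cgS$.

Two rectangles $R$ and $R'$ created by time $t$ belong to the same \emph{class} at time $t$ if, at that time, $X_R$ and $X_{R'}$ lie in the same type and touch the same types, and the same is true of $Y_R$ and $Y_{R'}$.

\begin{fact}\label{fact:classes}
Classes have the following properties.
\begin{enumerate}
\item\label{classes:monotone} For\/ $s\leq t$, every class at time\/ $s$ is contained in a class at time\/ $t$.
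\item\label{classes:count} For every\/ $t$ and every vertex\/ $v$, the rectangles\/ $R$ created by time\/ $t$ with\/ $d_t(v,X_R\cup Y_R)\leq 2$ lie in at most\/ $\tau$ classes at time\/ $t$.
\end{enumerate}
\end{fact}

\begin{proof}
The first statement holds because every type at time $t$ is a union of types at time $s$.
For the second, note that both sides of such a rectangle lie entirely within distance $4$ from $v$.
So there are at most $p^2$ choices for their types.
A type that avoids the ball of radius $5$ around $v$ has no vertex linked to a vertex of either side.
By homogeneity, whether it touches the side in the opposite shore is determined by the choice already made.
Each of the at most $p$ other types leaves two possibilities.
\end{proof}

An \emph{active class} of a join step $t$ is a class $\cgK$ at time $t$ whose members have a side inside a part $Z$ activated in that step.
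If both activated parts qualify, then we fix one as $Z$.
An active class is always considered together with its step.
Its \emph{zone} is
\[W=\set{v\colon d_t(v,Z)\leq 2}.\]
The zone is a union of at most $p$ types at time $t$.
It contains $V(\cgK)$ and every vertex linked at time $t$ to a vertex of $V(\cgK)$.
By Fact~\ref{fact:classes}\ref{classes:count}, every join step has at most $\tau$ active classes.
Together they contain all rectangles created in that step.

A subset $U$ of one shore is \emph{regular} for $\cgK$ if $U\cap W$ is a (possibly empty) union of types at time $t$.
A \emph{cross} of $\cgK$ is a pair of regular sets $U\subseteq X$ and $U'\subseteq Y$ such that
\begin{itemize}
\item $U$ does not touch $U'$; and
\item for every $R\in\cgK$, the set $U$ touches $Y_R$ and the set $U'$ touches $X_R$.
\end{itemize}

\begin{fact}\label{fact:regular}
Let\/ $\cgK$ be an active class of step\/ $t$.
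\begin{enumerate}
\item\label{regular:far} If a vertex\/ $v$ is adjacent to some vertex of\/ $V(\cgK)$ and is linked at time\/ $t$ to none, then\/ $v$ is adjacent to all vertices of\/ $V(\cgK)$ in the opposite shore.
\item\label{regular:touch} A regular set that touches a side of one member of\/ $\cgK$ touches the corresponding side of every member of\/ $\cgK$.
\item\label{regular:disjoint} Both sets of a cross of\/ $\cgK$ are disjoint from\/ $V(\cgK)$.
\end{enumerate}
\end{fact}

\begin{proof}
The vertices of $V(\cgK)$ in one shore lie in one part, so homogeneity gives \ref{regular:far}.
For \ref{regular:touch}, let $v$ be a vertex of the regular set with a neighbor in the given side.
If $v$ is outside the zone, then apply \ref{regular:far}.
Otherwise, the regular set contains the type of $v$, and we apply the definition of a class.
For \ref{regular:disjoint}, let $(U,U')$ be a cross and let $R\in\cgK$.
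If $U$ meets $X_R$, then $X_R\subseteq U$ by regularity, so $U$ touches $U'$, a contradiction.
The same argument applies to $U'$ and $Y_R$.
\end{proof}

The next lemma says that few later steps can distinguish vertices of the same type in a zone.

\begin{lemma}\label{lem:exceptional}
Let\/ $\cgK$ be an active class of step\/ $t$.
For all but at most\/ $p$ join steps\/ $s>t$, every block of step\/ $s$ is regular for\/ $\cgK$.
\end{lemma}

\begin{proof}
Let $Z$ and $W$ be as in the definition of the zone.
Say that a step after $t$ \emph{covers} a part of $\cgP_t$ if it activates a superset of that part.
If it does not, then the parts it activates are disjoint from that part.
For each $Z'\in\cgP_t$ with $d_t(Z,Z')\leq 3$, call the first step after $t$ that covers $Z'$ \emph{exceptional}.
There are at most $p$ exceptional steps.

Let $s>t$ be any other join step, and let $\theta\subseteq W$ be a type at time $t$.
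It suffices to show that $\theta$ lies in one block of step $s$.
Let $Z'\in\cgP_t$ contain $\theta$.
If one of the steps $t+1,\ldots,s-1$ covers $Z'$, then $\theta$ lies in one cluster of $H_{s-1}$, and we are done.
So assume that none does.
Then step $s$ does not cover $Z'$ either, as it is not exceptional.
By Fact~\ref{fact:basic}, any two clusters $F,F'\subseteq\theta$ of $H_t$ are non-inner clusters of $H_{s-1}$ with the same type at time $s-1$.
It remains to compare their inner neighbors.

Let $C$ be an inner neighbor of $F$ in $H_{s-1}$.
By Fact~\ref{fact:basic}\ref{basic:dormant}, it contains a neighbor of $F$ in $H_t$.
Let $Z''\in\cgP_t$ contain that neighbor.
Then $d_t(Z,Z'')\leq 3$, and step $s$ covers $Z''$.
Since $s$ is not exceptional, one of the steps $t+1,\ldots,s-1$ covers $Z''$ too.
So $Z''$ lies in a single cluster of $H_{s-1}$, which must be $C$.
As $F$ and $F'$ have the same type at time $t$, we have $d_t(F',Z'')=d_t(F,Z'')=1$.
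Thus $C$ is a neighbor of $F'$ in $H_{s-1}$.
By symmetry, $F$ and $F'$ have the same inner neighbors.
\end{proof}

A non-edge $(x,y)$ \emph{surrounds} a rectangle $R$ if $x$ is adjacent to all of $Y_R$ and $y$ is adjacent to all of $X_R$.
A set $\cgS\subseteq\cgR$ is \emph{$c$-thin} if for every non-edge $(x,y)$ with $x,y\in V(\cgS)$, the set of members of $\cgS$ surrounded by $(x,y)$ has dichromatic number at most $c$.
Every subset of a $c$-thin set is $c'$-thin for all $c'\geq c$.
We can now carry out the freezing argument.

\begin{lemma}\label{lem:cross}
Let\/ $c\geq 1$, and let\/ $\cgS$ be a\/ $c$-thin subset of an active class of step\/ $t_0$ with\/ $\dchi(\cgS)>Kc$.
Then some step\/ $t\leq t_0$ has an active class\/ $\cgK$ such that\/ $\dchi(\cgS\cap\cgK)>c$ and\/ $\cgK$ has a cross whose sets are contained in\/ $V(\cgS)$.
\end{lemma}

\begin{proof}
Call an active class $\cgK$ of a step $t\leq t_0$ \emph{heavy} if $\dchi(\cgS\cap\cgK)>c$.
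List the heavy classes as $\cgK_1,\ldots,\cgK_N$ so that their steps satisfy $t_1\leq\cdots\leq t_N$, and let
\[\cgQ_i=(\cgS\cap\cgK_i)\setminus(\cgK_1\cup\cdots\cup\cgK_{i-1}).\]
These sets are disjoint.
Their union is $\cgS$, because the active class of step $t_0$ containing $\cgS$ is heavy.

\begin{claim}\label{claim:conflicts}
For every $i\in[N]$, there are at most $(p+1)\tau$ indices $j>i$ such that some member of $\cgQ_j$ has a side that is not regular for $\cgK_i$.
\end{claim}

\begin{proof}
First, a class at any time $s$ meets at most one set $\cgQ_j$ with $t_j\geq s$.
Indeed, if it meets such a set $\cgQ_j$, then it is contained in $\cgK_j$ by Fact~\ref{fact:classes}\ref{classes:monotone}, so it avoids $\cgQ_{j+1},\ldots,\cgQ_N$.

Now let $j>i$, and let $R\in\cgQ_j$ have a side that is not regular for $\cgK_i$.
If $R$ was created by time $t_i$, then it lies in one of at most $\tau$ classes at time $t_i$, by Fact~\ref{fact:classes}\ref{classes:count}, because that side meets the zone of $\cgK_i$.
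As $t_j\geq t_i$, this accounts for at most $\tau$ indices $j$.
Otherwise, $R$ was created in one of the at most $p$ steps $s$ excluded in Lemma~\ref{lem:exceptional}.
Then $R$ lies in one of the at most $\tau$ active classes of step $s$, and $t_j\geq s$ since $R\in\cgK_j$.
This accounts for at most $p\tau$ further indices.
\end{proof}

\begin{claim}\label{claim:small}
For every $i\in[N]$, we have $\dchi(\cgQ_i)\leq 2\kappa^2+2\kappa(\tau+1)c$.
\end{claim}

\begin{proof}
Let $t=t_i$.
Throughout this proof, clusters, links, and births refer to time $t-1$, and the clusters are colored with $\kappa$ colors as in Lemma~\ref{lem:coloring}.
There are parts $Z\subseteq X$ and $Z'\subseteq Y$ of $\cgP_t=\cgP_{t-1}$, at least one of them activated in step $t$, such that $R\subseteq Z\times Z'$ for all $R\in\cgQ_i$.

First consider the members of $\cgQ_i$ created in step $t$, assuming there are any.
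They consist of unlinked non-edges, so by homogeneity, every edge between $Z$ and $Z'$ is linked.
Choose a representative cluster in each block of step $t$.
The representatives of the two sides of one rectangle are not neighbors.
On the other hand, if $R\to R'$, then the representatives of $X_R$ and $Y_{R'}$ are neighbors, by Fact~\ref{fact:blocks}.

Fix colors $\alpha$ and $\beta$, and restrict attention to those rectangles $R$ for which the representatives of $X_R$ and $Y_R$ have colors $\alpha$ and $\beta$, respectively.
Consider the subgraph of $H_{t-1}$ induced by the clusters in $X$ of color $\alpha$ and the clusters in $Y$ of color $\beta$.
No edge of it has both ends of degree at least $2$, as each end would be born after the other.
So its components are stars or single vertices.
Number them, and let $f(R)$ and $g(R)$ be the numbers of the components containing the representatives of $X_R$ and $Y_R$.
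Two clusters of one star that lie in opposite shores are neighbors, so $f(R)\neq g(R)$.
Moreover, $R\to R'$ implies $f(R)=g(R')$.
Thus $g$ decreases along arcs between rectangles with $f<g$, and it increases along arcs between rectangles with $f>g$.
Both sets are therefore acyclic.
In total, $2\kappa^2$ colors suffice for the members of $\cgQ_i$ created in step $t$.

Now let $R\in\cgQ_i$ be created before step $t$.
Let $s$ be the last step before $t$ that activates a part meeting $X_R\cup Y_R$.
Choose such a part $C$ and call it the \emph{owner} of $R$.
The rectangle $R$ was created by time $s$, so $C$ contains a whole side of $R$.
Furthermore, $C$ is a cluster with $b(C)=s$, because a later activated part meeting $C$ would contain that side.
Every cluster $F$ meeting the other side of $R$ is a neighbor of $C$ and satisfies $b(F)\leq b(C)$.
Finally, $R$ lies in an active class of step $s$.
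That class is not heavy, since $s<t_i$ and $R\in\cgQ_i$.
Hence the members of $\cgQ_i$ with any one owner form a set of dichromatic number at most $\tau c$.

Divide these rectangles into $2\kappa$ groups according to the shore and the color of the owner.
Let $R$ and $R'$ lie in one group and have distinct owners $C$ and $C'$.
Then no pair in $X_R\times Y_{R'}$ or $X_{R'}\times Y_R$ is linked.
Indeed, such a pair has one vertex in an owner, say $C$.
The cluster $F$ of its other vertex is then a neighbor of both $C$ and $C'$ with $b(F)\leq b(C')$, contrary to Lemma~\ref{lem:coloring}.

If the unlinked pairs in $Z\times Z'$ are non-edges, then no arc within a group connects rectangles with distinct owners, so each group has dichromatic number at most $\tau c$.
If they are edges, then choose a rectangle $R$ in the group and a non-edge $(x,y)\in R$.
It surrounds every member of the group whose owner differs from that of $R$.
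As $\cgS$ is $c$-thin, the group has dichromatic number at most $\tau c+c$.
Summing over the groups proves the claim.
\end{proof}

Let $J_i$ be the set of indices counted in Claim~\ref{claim:conflicts}.
If the property in Lemma~\ref{lem:shortcut} held for every $i$, then the two claims would give $\dchi(\cgS)\leq Kc$.
So it fails for some $i$.
That is, there are $R,R'\in\cgS$, with all sides regular for $\cgK_i$, such that $R$ has an out-neighbor in $\cgQ_i$, the rectangle $R'$ has an in-neighbor in $\cgQ_i$, and $X_R$ does not touch $Y_{R'}$.
By Fact~\ref{fact:regular}\ref{regular:touch}, the pair $(X_R,Y_{R'})$ is a cross of the heavy class $\cgK_i$.
\end{proof}

Applying Lemma~\ref{lem:cross} repeatedly gives the local-to-global property.

\begin{lemma}\label{lem:local-global}
For\/ $c\geq 1$, every\/ $c$-thin set\/ $\cgS\subseteq\cgR$ satisfies\/ $\dchi(\cgS)\leq Lc$.
\end{lemma}

\begin{proof}
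Suppose that $\dchi(\cgS)>\tau K^{p+1}c$.
The last step joins $X$ and $Y$, so its at most $\tau$ active classes cover $\cgR$.
One of them meets $\cgS$ in a set $\cgS_0$ with $\dchi(\cgS_0)>K^{p+1}c$.
For $j=1,\ldots,p+1$, apply Lemma~\ref{lem:cross} to $\cgS_{j-1}$ with $K^{p+1-j}c$ in place of $c$.
We obtain steps $t_1\geq\cdots\geq t_{p+1}$ and, for each $j$, an active class $\cgK_j$ of step $t_j$ with a cross $(U_j,U'_j)$ such that
\[U_j\cup U'_j\subseteq V(\cgS_{j-1})\qquad\text{and}\qquad\dchi(\cgS_j)>K^{p+1-j}c,\quad\text{where }\cgS_j=\cgS_{j-1}\cap\cgK_j.\]
By Fact~\ref{fact:regular}\ref{regular:disjoint}, the set $U_j\cup U'_j$ avoids $V(\cgS_j)$.
Hence these $p+1$ sets are pairwise disjoint.

Let $t=t_{p+1}$ and $\cgK=\cgK_{p+1}$.
Every $\cgK_j$ meets $\cgK$, so $\cgK\subseteq\cgK_j$ by Fact~\ref{fact:classes}\ref{classes:monotone}.
Let $M$ be the set of vertices linked at time $t$ to a vertex of $V(\cgK)$.
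Since links persist, $M$ lies in the zone of every $\cgK_j$.
In particular, it meets at most $p$ types at time $t$.
If $U_j\cup U'_j$ contains a vertex $v\in M$, then by regularity it contains the type of $v$ at time $t_j$, and therefore also the type of $v$ at time $t$.
It follows that for some $j\in[p+1]$, the set $U_j\cup U'_j$ avoids $M$.

For this $j$, choose $x\in U_j$ and $y\in U'_j$ that have neighbors in $V(\cgK)$.
Then $(x,y)$ is a non-edge with $x,y\in V(\cgS)$, and by Fact~\ref{fact:regular}\ref{regular:far} it surrounds every member of $\cgK$.
As $\dchi(\cgS_{p+1})>c$, this contradicts the assumption that $\cgS$ is $c$-thin.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:technical}]
We show by induction on $k\geq 0$ that if $\cgS\subseteq\cgR$ and $\dchi(\cgS)>L^k$, then $V(\cgS)$ contains a co-matching of size $k+2$.

For $k=0$, there is a directed cycle $R_1\to\cdots\to R_m\to R_1$ in $\cgS$.
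With indices modulo $m$, choose adjacent vertices $x_i\in X_{R_i}$ and $y_{i+1}\in Y_{R_{i+1}}$ for each $i$.
Let $x_i$ have the fewest neighbors in $\set{y_1,\ldots,y_m}$.
Since $y_{i+1}$ is adjacent to $x_i$ but not to $x_{i+1}$, some $y_j$ is adjacent to $x_{i+1}$ but not to $x_i$.
These four vertices form a co-matching of size $2$.

For $k\geq 1$, Lemma~\ref{lem:local-global} shows that $\cgS$ is not $L^{k-1}$-thin.
So some non-edge $(x,y)$ with $x,y\in V(\cgS)$ surrounds all members of a set $\cgS'\subseteq\cgS$ with $\dchi(\cgS')>L^{k-1}$.
By induction, $V(\cgS')$ contains a co-matching of size $k+1$, and $(x,y)$ extends it.

Now let $k=\se(P)$.
By Fact~\ref{fact:comatching}, the graph $G$ has no co-matching of size $k+2$, so $\cgR$ has a coloring with $L^k$ colors and no monochromatic directed cycle.
Give each incomparable pair $(x,y)$ of $P$ the color of the rectangle containing the non-edge $(x',y'')$.
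A monochromatic alternating cycle would give a monochromatic closed directed walk in $\cgR$, and hence a monochromatic directed cycle.
Thus $\dim(P)\leq L^k$ by Fact~\ref{fact:alt}.
\end{proof}

\section{Merge-width, twin-width, and cliquewidth}\label{sec:widths}

It remains to construct cluster sequences of small width.
For a set $A\subseteq P$, we write $A'$ and $A''$ for its two copies in the double of $P$.

\begin{lemma}\label{lem:mw}
If\/ $P$ has radius-$23$ merge-width at most\/ $w$, then its double has a cluster sequence of width at most\/ $16^w$.
\end{lemma}

\begin{proof}
Take a construction sequence of radius-$23$ width at most $w$.
We may assume that it ends by resolving $(P,P)$, since appending this step changes nothing.
Begin the cluster sequence by joining $\set{x'}$ and $\set{x''}$ for every $x\in P$, and then follow the construction sequence.
When it merges $A$ and $B$, merge $A'$ with $B'$ and then $A''$ with $B''$.
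When it resolves $(A,B)$, join $A'$ and $B''$.

Homogeneity is trivial during the initial joins.
After them, every unlinked pair $(a',b'')$ comes from an unresolved pair $(a,b)$ with $a\neq b$.
For parts $A$ and $B$ at any moment of the construction sequence, the unresolved pairs in $A\times B$ are all resolved in one later step, so they all satisfy $a<b$ or all violate it.
This gives homogeneity.
Between two corresponding merges, it follows from homogeneity after the second one.

To bound the width, project $x'$ and $x''$ to $x$, and measure distances between elements of $P$ along the currently resolved pairs.
Once $(A,B)$ is resolved, every element of $A$ is within distance $1$ from every element of $B$.
Hence any two vertices of one cluster have projections at distance at most $2$, and neighboring clusters contain vertices with projections at distance at most $1$.
So $d_t(u,v)\leq 7$ implies that the projections of $u$ and $v$ are at distance at most $8\cdot 2+7=23$.
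It follows that for every $v$, at most $2w$ parts $Z\in\cgP_t$ satisfy $d_t(v,Z)\leq 7$.
A vertex $u$ with $d_t(u,v)\leq 5$ is at distance at least $3$ from all other parts, so there are at most $4^{2w}$ possibilities for its type.
\end{proof}

Theorem~\ref{thm:main} follows from Theorem~\ref{thm:technical} and Lemma~\ref{lem:mw}.

\begin{lemma}\label{lem:tww}
Suppose that\/ $P$ has a contraction sequence whose red graphs have maximum degree at most\/ $d$ and components with at most\/ $m$ vertices.
Then its double has a cluster sequence of width at most\/ $\min\set{(d+3)^5,\,2m+2}$.
\end{lemma}

\begin{proof}
Call two parts of a partition \emph{close} if they are equal or adjacent in the red graph.
We reach the following state for each partition $\Pi$ of the contraction sequence in turn: the parts and the clusters are the copies of the members of $\Pi$, and $A'$ and $B''$ are neighbors exactly when $A$ and $B$ are close.
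Such a state is homogeneous.
For the partition into singletons, it is reached by joining $\set{x'}$ and $\set{x''}$ for all $x\in P$.

Let the next partition $\Pi^+$ arise by merging two parts of $\Pi$ into $Z$.
First, join $A'$ and $B''$ for all $A,B\in\Pi$ contained in close parts of $\Pi^+$.
These include all pairs close in $\Pi$.
Then perform the two merges that create $Z'$ and $Z''$, and finally join $Z'$ and $Z''$.
This yields the required state for $\Pi^+$.
Joins always preserve homogeneity.
So do the two merges, because at that point every unlinked pair comes from parts of $\Pi^+$ that are not close.

Throughout these steps, neighboring clusters lie in copies of close parts of $\Pi^+$.
Each of $Z'$ and $Z''$ contains at most two clusters, and every other copy is a single cluster.
Hence the graph of clusters has maximum degree at most $d+2$ and components with at most $2m+2$ vertices.
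A ball of radius $5$ thus contains at most $\min\set{(d+3)^5,\,2m+2}$ clusters, and each cluster lies in one type.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:tww-cw}]
The bound for twin-width follows from Theorem~\ref{thm:technical} and Lemma~\ref{lem:tww}.
For cliquewidth, consider an expression that builds $P$ with $q$ labels.
Its disjoint unions form a binary tree with leaf set $P$.
At each node $u$, partition the leaves below $u$ by their labels at the moment when the graph at $u$ is formed.
Two elements with equal labels at $u$ have equal labels at all ancestors of $u$, and they compare in the same way with every element not below $u$.

Process the nodes from the leaves up.
At $u$, merge the at most $2q$ parts of its two children, two at a time, into the parts of $u$.
At any moment, $P$ is divided among disjoint subtrees, each holding at most $2q$ parts, and each part has a single label at the root of its subtree.
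Parts in different subtrees are then not adjacent in the red graph.
Lemma~\ref{lem:tww} with $m=2q$ gives a cluster sequence of width at most $4q+2$, and Theorem~\ref{thm:technical} completes the proof.
\end{proof}

\section{Exponential lower bounds}\label{sec:lower}

We now prove Theorem~\ref{thm:lower}.
The construction combines three familiar ingredients.
Iterated substitution is a standard source of tournaments with large dichromatic number (see e.g.~\cite{AACL}).
We pass from a graph to a poset as in the adjacency posets of Felsner and Trotter~\cite{FT00}.
As in Kelly's construction~\cite{Kelly81}, we add intermediate elements to make the cover graph sparse.

Let $D$ be a directed graph on a set $\Sigma$ of at least three \emph{letters}, and let $N[i]$ consist of the letter $i$ and its out-neighbors.
Call $D$ a \emph{template} if it has no loops, has no directed cycles of length $2$, and satisfies
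\begin{equation}\label{eq:template}
\size{N[i]\cap N[j]}\leq 1\qquad\text{for all distinct }i,j\in\Sigma.
\end{equation}
For words $u$ and $v$ over $\Sigma$, write $u\Rightarrow v$ if neither is a prefix of the other and, at the first position where they differ, $D$ has an arc from the letter of $u$ to the letter of $v$.
For $h\geq 1$, the poset $P(D,h)$ has elements $a_u$ and $b_u$ for all words $u$ of length at most $h$, including the empty word, and exactly the following comparabilities:
\[a_v\leq a_u\text{ and }b_u\leq b_v\quad\text{if }u\text{ is a prefix of }v;\qquad\qquad a_u<b_v\quad\text{if }u\Rightarrow v.\]
This relation is transitive, because $u\Rightarrow v$ is preserved when either word is extended.

\begin{lemma}\label{lem:template}
Let\/ $D$ be a template whose largest acyclic set has\/ $\alpha$ vertices, and let\/ $P=P(D,h)$.
Then\/ $P$ has cliquewidth at most\/ $2\size{\Sigma}$, and we have\/ $\dim(P)\geq(\size{\Sigma}/\alpha)^h$ and\/ $\se(P)\leq h+4$.
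\end{lemma}

\begin{proof}
For each word $u$, starting with the longest ones, we build the subposet indexed by the words with prefix $u$, with one label on its $a$-elements and another on its $b$-elements.
Given these subposets for the words $ui$ with $i\in\Sigma$, rename their labels apart and take their disjoint union.
For every arc $ij$ of $D$, put the $a$-elements of the $i$th subposet below the $b$-elements of the $j$th.
Then return to two labels, and add $a_u$ and $b_u$ using two spare labels.
This uses at most $2\size{\Sigma}$ labels.

A set of words of length $h$ that is acyclic under $\Rightarrow$ has at most $\alpha^h$ members.
This follows by induction on $h$, since their first letters form an acyclic set in $D$.
In a linear extension of $P$, the words $u$ of length $h$ with $b_u$ below $a_u$ form such a set: if $u\Rightarrow v$ are two of them, then $a_u<b_v<a_v$ in the extension.
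The elements $a_u$ and $b_u$ are incomparable in $P$, so in any family of linear orders whose intersection is $P$, some order puts $b_u$ below $a_u$.
Hence $\dim(P)\geq\size{\Sigma}^h/\alpha^h$.

For the last bound, call pairs of words $(u_1,v_1),\ldots,(u_m,v_m)$ a \emph{system} if $u_i\Rightarrow v_j$ exactly when $i\neq j$.
We show by induction on $h\geq 0$ that a system of words of length at most $h$ has $m\leq h+2$.
We may assume that $m\geq 2$.
Then no word in the system is empty, so $h\geq 1$.
Let $s_i$ and $t_i$ be the first letters of $u_i$ and $v_i$.
We have $t_j\in N[s_i]$ for $i\neq j$.
Call the $i$th pair \emph{split} if $s_i\neq t_i$.
In that case $t_i\notin N[s_i]$.

Suppose that all pairs are split.
Then the letters $s_i$ are distinct, and so are the letters $t_i$.
If $m\geq 4$, then $t_3,t_4\in N[s_1]\cap N[s_2]$, contrary to \eqref{eq:template}.
So $m\leq 3\leq h+2$.

Now suppose that some pair is not split.
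All such pairs start with the same letter $z$, as $D$ has no directed cycle of length $2$.
Deleting $z$ turns them into a system of words of length at most $h-1$, so there are at most $h+1$ of them.
If the $i$th pair is split, then $z\in N[s_i]$, $t_i\in N[z]$, and $t_i\notin N[s_i]$, which implies $s_i\neq z$ and $t_i\neq z$.
A second split pair, with index $j$, would give distinct letters $z,t_j\in N[s_i]\cap N[z]$, contrary to \eqref{eq:template}.
Hence $m\leq h+2$.

Finally, consider a copy of $S_k$ in $P$ with $k\geq 3$.
Any two of its maximal elements are incomparable and have a common lower bound, whereas any two $a$-elements of $P$ with a common lower bound are comparable.
So at most one maximal element of the copy is an $a$-element.
Dually, at most one minimal element is a $b$-element.
At least $k-2$ of the $k$ pairs of the copy thus have the form $(a_u,b_v)$, and they give a system.
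Therefore $k\leq h+4$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:lower}]
Let $h=k-4$.
For the first statement, let $D$ be the directed triangle, which is a template with $\alpha=2$.
By Lemma~\ref{lem:template}, only the treewidth remains to be checked.
Every edge of the cover graph has the form $a_{ui}a_u$, $b_ub_{ui}$, or $a_{ui}b_{uj}$ with $ij$ an arc of $D$.
Add the edge $a_ub_u$ for every word $u$.
For $u$ of length less than $h$, the six elements $a_{ui}$ and $b_{ui}$ with $i\in\Sigma$ now induce a cycle.
Take a tree decomposition of this cycle of width $2$, and add $a_u$ and $b_u$ to every bag.
Gluing these decompositions along the pairs $\set{a_{ui},b_{ui}}$ gives a tree decomposition of width $4$.

For the second statement, let $\Sigma=\mathbb{F}_r^2$, with an arc from $z$ to $z+(s,s^2)$ for every $z\in\Sigma$ and every $s\neq 0$.
Since $r$ is odd, there is no directed cycle of length $2$, and every nonzero vector has at most one representation as $(s-t,s^2-t^2)$.
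So $D$ is a template, and $\size{N[z]}=r$ for all $z$.

Let $m=\lceil r^{3/2}\rceil$, and let $I$ be an acyclic set with at least $m$ vertices.
Order $I$ so that all arcs go forward, let $M$ consist of its last $m$ vertices, and let $N[M]=\bigcup_{z\in M}N[z]$.
Then $N[M]\cap I=M$.
By the Cauchy--Schwarz inequality and \eqref{eq:template},
\[\size{N[M]}\geq\frac{(mr)^2}{mr+m(m-1)}\geq r^2\Bigl(1-\frac rm\Bigr)\geq r^2-r^{3/2}.\]
Hence $\size{I}\leq m+r^{3/2}\leq 3r^{3/2}$.
So $\size{\Sigma}/\alpha\geq\sqrt r/3$, and Lemma~\ref{lem:template} completes the proof.
\end{proof}

\begin{thebibliography}{BHMST26}

\bibitem[AACL23]{AACL}
P.~Aboulker, G.~Aubian, P.~Charbit, and R.~Lopes.
Clique number of tournaments.
arXiv:2310.04265, 2023.

\bibitem[BG25]{BG25}
M.~Bonamy and C.~Geniet.
$\chi$-boundedness and neighbourhood complexity of bounded merge-width graphs.
arXiv:2504.08266, 2025.

\bibitem[BGK$^+$21]{BGKTW}
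É.~Bonnet, C.~Geniet, E.~J. Kim, S.~Thomassé, and R.~Watrigant.
Twin-width III: Max independent set, min dominating set, and coloring.
In \emph{Proceedings of ICALP}, 2021.

\bibitem[BHMST25]{PD1}
H.~S. Blake, J.~Hodor, P.~Micek, M.~T. Seweryn, and W.~T. Trotter.
Planarity and dimension I.
arXiv:2510.18603, 2025.

\bibitem[BHMST26]{PD2}
H.~S. Blake, J.~Hodor, P.~Micek, M.~T. Seweryn, and W.~T. Trotter.
Planarity and dimension II.
arXiv:2607.09294, 2026.

\bibitem[BKTW22]{BKTW22}
É.~Bonnet, E.~J. Kim, S.~Thomassé, and R.~Watrigant.
Twin-width I: Tractable FO model checking.
\emph{Journal of the ACM}, 69(1), 2022.

\bibitem[BP20]{BP20}
M.~Bonamy and Mi.~Pilipczuk.
Graphs of bounded cliquewidth are polynomially $\chi$-bounded.
\emph{Advances in Combinatorics}, 2020.

\bibitem[BT25]{BT25}
R.~Bourneuf and S.~Thomassé.
Bounded twin-width graphs are polynomially $\chi$-bounded.
\emph{Advances in Combinatorics}, 2025.

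\bibitem[CO00]{CO00}
B.~Courcelle and S.~Olariu.
Upper bounds to the clique width of graphs.
\emph{Discrete Applied Mathematics}, 101:77--114, 2000.

\bibitem[DDG$^+$26]{DDGNPT}
K.~Drabik, M.~Dumas, C.~Geniet, J.~Nowakowski, Mi.~Pilipczuk, and Sz.~Toruńczyk.
Variants of merge-width and applications.
arXiv:2602.23867, 2026.

\bibitem[DM41]{DM41}
B.~Dushnik and E.~W. Miller.
Partially ordered sets.
\emph{American Journal of Mathematics}, 63:600--610, 1941.

\bibitem[DT25]{DT25}
J.~Dreier and Sz.~Toruńczyk.
Merge-width and first-order model checking.
arXiv:2502.18065, 2025.

\bibitem[FT00]{FT00}
S.~Felsner and W.~T. Trotter.
Dimension, graph and hypergraph coloring.
\emph{Order}, 17:167--177, 2000.

\bibitem[JMPW23]{JMPW}
G.~Joret, P.~Micek, Mi.~Pilipczuk, and B.~Walczak.
Cliquewidth and dimension.
arXiv:2308.11950, 2023.

\bibitem[Kel81]{Kelly81}
D.~Kelly.
On the dimension of partially ordered sets.
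\emph{Discrete Mathematics}, 35:135--156, 1981.

\bibitem[KN24]{KN24}
F.~Klingelhoefer and A.~Newman.
Bounding the chromatic number of dense digraphs by arc neighborhoods.
\emph{Combinatorica}, 44, 2024.

\bibitem[NSS25]{NSS25}
T.~Nguyen, A.~Scott, and P.~Seymour.
Some results and problems on tournament structure.
\emph{Journal of Combinatorial Theory, Series B}, 2025.

\bibitem[Sew20]{Sew20}
M.~T. Seweryn.
Improved bound for the dimension of posets of treewidth two.
\emph{Discrete Mathematics}, 343, 2020.

\bibitem[TM77]{TM77}
W.~T. Trotter and J.~I. Moore.
The dimension of planar posets.
\emph{Journal of Combinatorial Theory, Series B}, 22:54--67, 1977.

\end{thebibliography}

\end{document}
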